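\documentclass[12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\var}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\sgrad}{sgrad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}

\begin{document}
\title{\bf On Hofer geometry and parallel transport\\ in the space of K\"ahler potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Parallel transport in the space of K\"ahler potentials is effected by symplectomorphisms. We show that in Hofer's metric these maps are controlled by the uniform norm of the potentials alone. It follows that there is parallel transport along every weak geodesic with continuous endpoints, and that Donaldson's substitute for the complexified Hamiltonian group, once completed, has a Cartan decomposition. We also prove that the holonomy group is the whole Hamiltonian group, and that Hofer's norm is comparable to the least total size of triangles of potentials that produce a given holonomy.
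\end{abstract}

\section{Introduction}

Let $(X,\omega_0)$ be a connected compact K\"ahler manifold of dimension $n$, and give
$$
\cH=\{u\in C^\infty(X)\colon\omega_u=\omega_0+i\partial\bar\partial u>0\}
$$
Mabuchi's metric $|\xi|_u^2=\int\xi^2\omega_u^n/\int\omega_u^n$. Mabuchi, Semmes and Donaldson \cite{M,S,D} found that $\cH$ resembles a symmetric space $G^{\bC}/G$, with $G=\Ham(X,\omega_0)$ the group of Hamiltonian diffeomorphisms, although no group $G^\bC$ is available. How far the resemblance goes has been asked ever since.

For geodesic symmetries the answer is known. There is a smooth symmetry about $u$ if $\omega_u$ is real analytic, by Berndtsson, Cordero-Erausquin, Klartag and Rubinstein \cite{BCKR}, and only then, by Lempert \cite{L}. Two other basic features of a symmetric space $G^\bC/G$ are that its holonomy is given by $G$, and that parallel transport along geodesics yields the Cartan decomposition of $G^\bC$. The holonomy group of $\cH$ is known to be contained in $G$. The Cartan decomposition, taken literally, fails, because two points of $\cH$ need not be joined by a smooth geodesic \cite{LV,DL}. They are joined by Chen's weak geodesic \cite{C}. But along it the forms $\omega_u$ are only known to be bounded and semipositive, and the differential equation of parallel transport loses its meaning. In this paper we show that both features can be recovered, and that the right geometry for this purpose on $G$ is Hofer's.

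Given a smooth path $u\colon[0,1]\to\cH$, the flow of $-\frac12\grad\dot u(t)$, the gradient taken in $\omega_{u(t)}$, produces a symplectomorphism
$$
T[u]\colon(X,\omega_{u(0)})\to(X,\omega_{u(1)}).
$$
Levi--Civita transport along $u$ is $\xi\mapsto\xi\circ T[u]^{-1}$, see \cite{M,D}. We call $T[u]$ itself the transport along $u$, or the holonomy if $u$ is a loop. Transport along the straight segment from $u\in\cH$ to $v\in\cH$ is Moser's map, denoted $M(u,v)$.

The Hofer norm $\|\varphi\|$ of a Hamiltonian diffeomorphism is the infimum of $\int_0^1\osc H_t\,dt$ over the Hamiltonians that generate it. It is invariant under symplectic conjugation and positive unless $\varphi=\id$ \cite{Ho,LM}. We write $|\ |_\infty$ for the uniform norm. A smooth path $u$ in $\cH$ is a subgeodesic if $\ddot u\ge\frac12|\grad\dot u|^2$. Our basic estimate is the following.

\begin{thm}
(a) If $u,v,w\in\cH$ satisfy $|u-v|_\infty,|u-w|_\infty\le a$ and $|v-w|_\infty\le b$, then
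$$
\|M(w,u)M(v,w)M(u,v)\|\le8\sqrt{ab}.
$$
(b) If $u,v\colon[0,1]\to\cH$ are subgeodesics with $|\dot u|,|\dot v|\le L$ and $|u-v|\le\eta$ on $[0,1]\times X$, then
$$
\big\|M\big(v(0),u(0)\big)\,T[v]^{-1}M\big(u(1),v(1)\big)\,T[u]\big\|\le14\sqrt{L\eta}.
$$
\end{thm}

Neither $X$, nor derivatives along $X$, nor lower bounds on the K\"ahler forms enter. For small triangles, (a) is of the right order, as we will see in Section 6.

The role of $G^\bC$ is played, as in \cite{D}, by the principal $G$ bundle
$$
Y=\{(u,y)\colon u\in\cH,\ y=M(0,u)\circ\varphi\text{ with }\varphi\in G\}
$$
over $\cH$. For $p=(u,y)$ and $q=(v,z)$ in $Y$ let
$$
D(p,q)=|u-v|_\infty+\|z^{-1}M(u,v)y\|.
$$
By Theorem 1.1(a), $D$ satisfies the triangle inequality up to a factor 9, and so it defines a metrizable uniform structure. Let $\hat Y$ be the completion of $Y$, and $\hat G$ the Hofer completion of $G$. Then $\hat G$ acts on $\hat Y$, and $\hat Y$ projects to the uniform closure $\bar\cH$ of $\cH$. This closure is the space of continuous $\omega_0$--plurisubharmonic functions \cite{BK}.

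\begin{thm}
For $p\in\hat Y$ over $u\in\bar\cH$ and for $v\in\bar\cH$ there is a unique $\Pi(p,v)\in\hat Y$ over $v$ with the following property. If subgeodesics $u^k\colon[0,1]\to\cH$ with uniformly bounded velocities converge uniformly to the weak geodesic from $u$ to $v$, and $(u^k(0),y_k)\to p$, then
$$
\big(u^k(1),T[u^k]y_k\big)\to\Pi(p,v).
$$
The map $\Pi$ is continuous and $\hat G$ equivariant. The fiber of $\hat Y$ over $0$ is $\hat G$, and $\Pi\colon\hat G\times\bar\cH\to\hat Y$ is a homeomorphism.
\end{thm}

Thus every weak geodesic between continuous potentials has a parallel transport, which is the usual one if the geodesic is a smooth path in $\cH$. The last statement of the theorem is the Cartan decomposition. Next comes the holonomy group.

\begin{thm}
Every $\varphi\in G$ is the holonomy of a smooth loop in $\cH$ based at $0$. The loop can be chosen in any prescribed $C^\infty$ neighborhood of $0$.
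\end{thm}

Our last theorem is a converse to Theorem 1.1. By a lasso we mean a loop that follows some path from $0$ to a vertex of a rectilinear triangle in $\cH$, goes around the triangle, and returns along the same path. If a loop bounds a disc glued from triangles, its holonomy is a product of holonomies of lassos, one for each triangle. Define the filling norm $\nu(\varphi)$ as the infimum, over all ways of writing $\varphi\in G$ as a product of holonomies of lassos, of the sum of the $|\ |_\infty$ diameters of the triangles. Define $\nu_2(\varphi)$ in the same way, using the Mabuchi perimeters of the triangles.

\begin{thm}
There is a constant $C=C(X,\omega_0)$ such that
$$
\tfrac18\|\varphi\|\le\nu(\varphi)\le C\|\varphi\|\qquad\text{for all }\varphi\in G.
$$
By contrast, $\nu_2$ vanishes identically.
\end{thm}

So, up to bi-Lipschitz equivalence, Hofer's geometry on $G$ can be read off from the Levi--Civita connection and the uniform distance on $\cH$.

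The curvature of $\cH$ is a Poisson bracket, which uniform norms do not control. The idea behind Theorem 1.1 is to span the loop by a surface, built with a regularized maximum, that is plurisubharmonic in its two parameters and $X$ jointly. On such a surface the Poisson bracket is bounded pointwise by second derivatives in the parameters only. For Theorem 1.4 we cut a Hamiltonian flow into pieces supported in many small cells, all of which are displaced at once by the holonomy of a single small triangle.

Several ingredients are borrowed. Hofer norms are related to the curvature of Hamiltonian connections in Polterovich's work \cite{P}, and Lemma 3.3 is built on Kiselman's minimum principle \cite{Ki}. The use of displacement and commutators comes from \cite{EP,BIP}. The upper bound in Theorem 1.4 is akin to the theorem of Buhovsky and Ostrover on invariant norms of Hamiltonian functions \cite{BO}. Theorem 1.3 is a controllability statement, and the Nash--Moser theorem was applied to such statements by Agrachev and Caponigro \cite{AC}. Its counterpart for optimal transport is due to Abdelgalil and Georgiou \cite{AG}. We know of no earlier estimate like Theorem 1.1.

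Two questions are left open. We do not know when $\Pi$ maps a point of $Y$ to a point of $Y$. Also, by repeatedly cutting off every other vertex, Theorem 1.1(a) bounds the holonomy of an $N$--gon of $|\ |_\infty$ perimeter $\ell$ by $8\ell\lceil\log_2N\rceil$. We have not decided whether the logarithm is needed.

\section{Parallel transport}

Put $d^c=(i/2)(\bar\partial-\partial)$, so that $dd^c=i\partial\bar\partial$. For $u\in\cH$ and $\xi\in C^\infty(X)$ define vector fields $V_u\xi$ and $\sgrad_u\xi$ by
$$
\omega_u(V_u\xi,\cdot)=-d^c\xi,\qquad\omega_u(\sgrad_u\xi,\cdot)=-d\xi,
$$
and let $\{\xi,\zeta\}_u=\omega_u(\sgrad_u\xi,\sgrad_u\zeta)$. Suppose $\omega_u=i\sum dx_j\wedge d\bar x_j$ at some point. The $(1,0)$ components of the two fields there are $-\xi_{\bar x_j}/2$ and $i\xi_{\bar x_j}$. Hence $V_u\xi=-\frac12\grad\xi$, and
\begin{equation}
4\omega_u(V_u\xi,V_u\zeta)=\{\xi,\zeta\}_u=-2\Imm\sum_j\xi_{\bar x_j}\zeta_{x_j}.
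\end{equation}
By Cartan's formula the flow of $V_{u(t)}\dot u(t)$ pulls $\omega_{u(t)}$ back to $\omega_{u(0)}$. Transport does not change if the path is reparametrized, or if a function of $t$ is added to it.

The next lemma is Mabuchi's curvature formula in integrated form. Let $\Psi\colon[0,1]^2\to\cH$ be smooth, with variables $(s,t)$. Write $\Phi_{s,t}$ for transport from $\Psi(s,0)$ to $\Psi(s,t)$ with $s$ fixed, and $a_s^t$ for transport from $\Psi(0,t)$ to $\Psi(s,t)$ with $t$ fixed. Let
\begin{equation}
K_s=\frac14\int_0^1\{\Psi_s,\Psi_t\}_{\Psi(s,t)}\circ\Phi_{s,t}\,dt.
\end{equation}

\begin{lem}
The maps $(a_s^0)^{-1}\Phi_{s,1}^{-1}a_s^1\Phi_{0,1}$, $0\le s\le1$, form the Hamiltonian isotopy of $(X,\omega_{\Psi(0,0)})$ generated by $-K_s\circ a_s^0$. Hence the holonomy around the boundary of the square is Hamiltonian, of Hofer norm at most
$$
\frac14\iint\osc\{\Psi_s,\Psi_t\}_\Psi\,ds\,dt.
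$$
\end{lem}

\begin{proof}
On $[0,1]^2\times X$ consider the vector fields $A=\partial_s+V_\Psi\Psi_s$, $B=\partial_t+V_\Psi\Psi_t$, and the closed form
$$
\Omega=\omega_0+d(d^c_X\Psi)=\omega_\Psi+ds\wedge d^c_X\Psi_s+dt\wedge d_X^c\Psi_t.
$$
With $R=\frac14\{\Psi_s,\Psi_t\}_\Psi$, (2.1) gives $\iota_A\Omega=-R\,dt$ and $\iota_B\Omega=R\,ds$. Therefore
$$
\iota_{[A,B]}\Omega=\cL_A\iota_B\Omega-\iota_B\cL_A\Omega=(AR)\,ds+(BR)\,dt-dR.
$$
As $[A,B]$ is tangent to $X$, this means $[A,B]=\sgrad_\Psi R$. It follows that the time one map of $B$ pulls back $A|_{t=1}$ to $A|_{t=0}-\sgrad K_s$. The flow of this last field is thus $\Phi_{s,1}^{-1}a_s^1\Phi_{0,1}$, while the flow of $A|_{t=0}$ is $a_s^0$. The lemma follows.
\end{proof}

The same holds on any rectangle. Since $\cH$ is convex, the holonomy of every piecewise smooth loop is Hamiltonian, and so transport acts on $Y$.

\begin{lem}
Let $u,v\in\cH$. Suppose a smooth path in $\cH$ has the form $u+F(t,v-u)$, with $F$ a smooth function of two real variables, and joins $u+\text{const}$ to $v+\text{const}$. Then its transport is $M(u,v)$.
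\end{lem}

\begin{proof}
Take $\Psi(s,t)=u+(1-s)F(t,v-u)+st(v-u)$. Both $\Psi_s$ and $\Psi_t$ are functions of $v-u$ for fixed $s,t$, so their bracket vanishes. Transport along the sides $t=0,1$ is the identity. Now apply Lemma 2.1.
\end{proof}

\section{The Hofer estimate}

Call a smooth map $\Psi$ from a box $I\subset\bR^m$ to $\cH$ positive if
$$
\omega_0+i\partial\bar\partial\Psi(\Ree z)(x)\ge0\qquad\text{on }(I+i\bR^m)\times X.
$$
Use coordinates as in (2.1) for the form $\omega_\Psi$, and let $\alpha,\beta$ denote derivatives in the variables of $I$. Taking a Schur complement shows that positivity means
\begin{equation}
\Big(\Psi_{\alpha\beta}-\sum_j\Psi_{\alpha\bar x_j}\Psi_{\beta x_j}\Big)_{\alpha,\beta}\ge0
\end{equation}
as a Hermitian matrix. When $m=1$, the positive maps are the subgeodesics.

\begin{lem}
If $m=2$ and $\Psi$ is positive, then $|\{\Psi_1,\Psi_2\}_\Psi|\le\sqrt{\det(\Psi_{\alpha\beta})}$ at every point.
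\end{lem}

\begin{proof}
Let $P$ be the semipositive matrix that is subtracted in (3.1), and $\kappa=\Imm P_{12}$. Both $P$ and $(\Psi_{\alpha\beta})-P$ are semipositive, and their off-diagonal entries have imaginary parts $\pm\kappa$. So their real parts are semipositive, with determinants $\ge\kappa^2$. These real parts add up to $(\Psi_{\alpha\beta})$. By Minkowski's determinant inequality $\sqrt{\det(\Psi_{\alpha\beta})}\ge2|\kappa|$, which by (2.1) is the claim.
\end{proof}

For $\eta>0$ fix a smooth convex function $m_\eta$ on $\bR$ such that
$$
m_\eta(r)=0\ \text{ for }r\le-\eta,\qquad m_\eta(r)=r\ \text{ for }r\ge\eta,\qquad m_\eta''\le1/\eta.
$$
If $U,V$ are smooth functions on a complex manifold and $\omega$ is a $(1,1)$ form, then with $h=U-V$ and $m=m_\eta$
\begin{equation}
\omega+i\partial\bar\partial\big(V+m(h)\big)=m'(h)(\omega+i\partial\bar\partial U)+\big(1-m'(h)\big)(\omega+i\partial\bar\partial V)+m''(h)\,i\partial h\wedge\bar\partial h.
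\end{equation}

\begin{lem}
Let $u,v\colon[t_0,t_1]\to\cH$ be subgeodesics with $\ddot u,\ddot v\le K$ and $|u-v|\le\eta$. Then
$$
\big\|M\big(v(t_0),u(t_0)\big)\,T[v]^{-1}M\big(u(t_1),v(t_1)\big)\,T[u]\big\|\le2(t_1-t_0)\sqrt{K\eta}.
$$
\end{lem}

\begin{proof}
With $m=m_\eta$ put
$$
\Psi(s,t)=v(t)+m\big(u(t)-v(t)+s\big),\qquad|s|\le2\eta,\quad t_0\le t\le t_1.
$$
By (3.2), applied on $X$ and on the product of $X$ with the tube, $\Psi$ takes values in $\cH$ and is positive. On the sides $s=-2\eta$ and $s=2\eta$ it equals $v$ and $u+2\eta$. By Lemma 2.2, transport along the other two sides is given by Moser's maps. So the map to be estimated is, up to conjugation and inversion, the holonomy around the rectangle. We have
$$
\Psi_{ss}=m'',\qquad\Psi_{st}=m''(\dot u-\dot v),\qquad\Psi_{tt}=m'\ddot u+(1-m')\ddot v+m''(\dot u-\dot v)^2.
$$
The determinant is therefore $m''\big(m'\ddot u+(1-m')\ddot v\big)\le K/\eta$. Lemmas 2.1 and 3.1 bound the norm of the holonomy by $\frac14\cdot4\eta(t_1-t_0)\cdot2\sqrt{K/\eta}$.
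\end{proof}

\begin{proof}[Proof of Theorem 1.1(a)]
We may assume $a,b>0$. For $|t|\le2a$ consider
$$
p(t)=v+m_a(u-v+t),\qquad q(t)=w+m_a(u-w+t).
$$
By (3.2) these are subgeodesics, and $\ddot p,\ddot q\le1/a$. Since $0\le m_a'\le1$, we have $|p-q|\le b$. The paths start at $v$ and $w$, and both end at $u+2a$. By Lemma 2.2, $T[p]=M(v,u)$ and $T[q]=M(w,u)$. Lemma 3.2 gives the bound $2\cdot4a\sqrt{b/a}$.
\end{proof}

In part (b) there is no bound on $\ddot u$. We obtain one by an infimal convolution in time, which turns out to have no effect on transport.

\begin{lem}
Fix $L>0$. To each subgeodesic $u\colon[0,1]\to\cH$ with $|\dot u|\le L$ one can assign a subgeodesic $u^\sharp\colon[0,7]\to\cH$, from $u(0)$ to $u(1)+\text{const}$, so that
$$
\ddot u^\sharp\le L,\qquad T[u^\sharp]=T[u],\qquad\max|u^\sharp-v^\sharp|\le\max|u-v|.
$$
\end{lem}

\begin{proof}
Choose a smooth increasing $\theta\colon\bR\to[0,1]$ that is $0$ on $(-\infty,0]$, is $1$ on $[1,\infty)$, and has $|\theta''|\le5$. Let $w(s)=u(\theta(s))+3Ls^2$. Then $\ddot w\ge\theta'^2\ddot u+L$, so $w$ is a subgeodesic on $\bR$, strictly convex in $s$. For $0<\lambda\le1/L$ define
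$$
U(\lambda,t)(x)=\min_{s\in\bR}\Big(w(s)(x)+\frac{(t-s)^2}{2\lambda}\Big).
$$
The minimum is attained at the unique solution $s=s(\lambda,t,x)$ of $t=s+\lambda\dot w(s)(x)$. This $s$, and with it $U=w+\lambda\dot w^2/2$, is smooth up to $\lambda=0$, where $U(0,t)=w(t)$.

Write $N=1+\lambda\ddot w$, and evaluate $w$ and its derivatives at the minimum point. Implicit differentiation gives
\begin{gather*}
U_t=\dot w,\qquad U_\lambda=-\tfrac12U_t^2,\qquad U_{tt}=\frac{\ddot w}N,\\
U_{t\bar x_j}=\frac{\dot w_{\bar x_j}}N,\qquad U_{x_j\bar x_k}=w_{x_j\bar x_k}-\frac\lambda N\dot w_{x_j}\dot w_{\bar x_k}.
\end{gather*}
Let $P=\frac12|\grad\dot w|^2\le\ddot w$, computed in $\omega_w$. Since $\lambda P<N$, the form $\omega_U$ is positive. In the metric $\omega_U$,
$$
\frac12|\grad U_t|^2=\frac P{N(N-\lambda P)}\le\frac{\ddot w}N=U_{tt},
$$
because $N-\lambda P\ge1$. Hence each $U(\lambda,\cdot)$ is a subgeodesic. Put $u^\sharp=U(1/L,\cdot)$ on $[0,7]$. Then $\ddot u^\sharp\le L$, and the inequality for $u^\sharp-v^\sharp$ is clear from the definition.

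When $t=0$ the minimum is at $s=0$, so $U(\lambda,0)=u(0)$. When $t=7\ge1+6\lambda L$ it is at some $s\ge1$, so $U(\lambda,7)-u(1)$ is constant on $X$. Finally $\{U_\lambda,U_t\}=0$, because $U_\lambda$ is a function of $U_t$. By Lemma 2.1 on $[0,1/L]\times[0,7]$, we get $T[u^\sharp]=T[w|[0,7]]=T[u]$.
\end{proof}

\begin{proof}[Proof of Theorem 1.1(b)]
We may assume $L,\eta>0$. Apply Lemma 3.2 to $u^\sharp$ and $v^\sharp$, with $K=L$ and $t_1-t_0=7$.
\end{proof}

\section{Weak geodesics}

The weak geodesic from $u\in\bar\cH$ to $v\in\bar\cH$ is the upper envelope of the $\omega_0$--plurisubharmonic functions on $\{0<\Ree z<1\}\times X$ that do not depend on $\Imm z$ and have boundary values at most $u$, respectively $v$. By its definition, it moves by at most $\eta$ in the uniform norm if the endpoints do. We need two further facts. First, its velocity is bounded by $|u-v|_\infty$, see \cite[Section 2.2]{Be}. Second, if $u,v\in\cH$, it is the limit in $C^1([0,1]\times X)$ of smooth subgeodesics from $u$ to $v$. These are Chen's $\var$--geodesics \cite{C,Bl}.

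\begin{proof}[Proof of Theorem 1.2]
Call a sequence $(u^k,y_k)$ as in the theorem an approximation for $(p,v)$. Approximations exist. Indeed, choose $(u_k,y_k)\in Y$ tending to $p$, and $v_k\in\cH$ tending uniformly to $v$. Then let $u^k$ be a subgeodesic from $u_k$ to $v_k$ that is $1/k$ close in $C^1$ to the weak geodesic between them. Note that for large $k$ its velocity is bounded by $|u-v|_\infty+1$.

Take any approximation, with velocities bounded by $L$. Put
$$
p_k=(u^k(0),y_k),\qquad q_k=(u^k(1),T[u^k]y_k),\qquad\eta_{kl}=\max|u^k-u^l|.
$$
By Theorem 1.1(b) and the invariance of Hofer's norm,
$$
D(q_k,q_l)\le D(p_k,p_l)+\eta_{kl}+14\sqrt{L\eta_{kl}}.
$$
So $(q_k)$ is a Cauchy sequence. Interlacing two approximations gives another, and therefore the limit $\Pi(p,v)$ depends on $p,v$ only.

To prove continuity, fix a metric that induces the uniform structure of $\hat Y$, and let $(p^j,v^j)\to(p,v)$. For each $j$ select a term of the approximation for $(p^j,v^j)$ constructed above. Take it so far out that the velocity bound holds, that the path is within $1/j$ of its limit, and that the two points of $Y$ are within $1/j$ of $p^j$ and $\Pi(p^j,v^j)$. The selected terms form an approximation for $(p,v)$. Hence $\Pi(p^j,v^j)\to\Pi(p,v)$.

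The right action of $G$ on $Y$ satisfies $D(p\varphi,q\psi)\le D(p,q)+\|\psi^{-1}\varphi\|$, so it extends to a continuous action of $\hat G$ on $\hat Y$. That $\Pi$ commutes with $G$ is clear, and by continuity it commutes with $\hat G$.

If $(u_k,y_k)$ converges to a point over $0$, then $(0,M(u_k,0)y_k)$ converges to the same point. So the fiber of $\hat Y$ over $0$ is the closure of the fiber $G$ of $Y$. On this fiber $D$ is Hofer's distance, so the closure is $\hat G$. Finally, running approximations backwards shows that $\Pi(\Pi(p,v),u)=p$ when $p$ lies over $u$. Thus the map $\hat G\times\bar\cH\to\hat Y$ has a continuous inverse, which sends a point $q$ over $v$ to $(\Pi(q,0),v)$.
\end{proof}

For $u,v\in\cH$ we can apply Theorem 1.1(b) to an $\var$--geodesic from $u$ to $v$ and to the constant path $u$. In the limit, transport along the weak geodesic is within Hofer distance $14|u-v|_\infty$ of $M(u,v)$. Together with Theorem 1.1(a), this shows that the holonomy of a weak geodesic triangle with vertices in $\cH$ has norm at most 50 times the $|\ |_\infty$ diameter of its vertex set.

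\section{The holonomy group}

We use the Nash--Moser theorem in Hamilton's form \cite[Theorem III.1.1.3]{Ha}: a smooth tame map between open subsets of tame Fr\'echet spaces is locally surjective if its differential has a smooth tame family of right inverses. Differential operators, composition of maps, inversion of diffeomorphisms, and the Green operator of a fixed metric are smooth tame \cite[Part II]{Ha}. So is the passage from a time dependent vector field to its flow. For the flow, the tame estimates follow by differentiating the differential equation and using interpolation and Gronwall's inequality; the derivative with respect to the field is an integral of compositions.

\begin{proof}[Proof of Theorem 1.3]
Let $\cL$ be the tame Fr\'echet space of smooth functions on $[0,1]\times X$ that vanish for $t=0,1$. Loops in $\cH$ based at $0$ form an open subset of $\cL$. For such a loop $b$ let $\Phi_t$ be the transport up to time $t$, and set
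$$
k_t=\dot b(t)\circ\Phi_t,\qquad W_t=\sgrad_0k_t.
$$
With $(\,,\,)$ the metric of $\omega_0$, define an endomorphism $A_b$ of $TX$ by
$$
A_bZ=\int_0^1t(1-t)\,(W_t,Z)\,W_t\,dt.
$$

First we find a loop $b^0$ with trivial holonomy and $A_{b^0}>0$. Choose $f_1,\dots,f_N\in\cH$, in a small convex neighborhood of $0$, whose differentials span every cotangent space. Let $b^0=\sum\beta_j(t)f_j$, where the $\beta_j\colon(0,1)\to[0,1]$ are nonzero bump functions supported in disjoint intervals. The loop runs back and forth along segments, so $\Phi_t=\id$ between the intervals and $T[b^0]=\id$. Let $t$ tend to the left end of $\supp\beta_j$ through points where $\beta_j'\neq0$. Then $W_t/\beta_j'(t)\to\sgrad_0f_j$. Hence no nonzero vector is orthogonal to all $W_t$, and $A_{b^0}>0$. The same then holds for $A_b$ with $b$ near $b^0$.

Let $\gamma\in\cL$ be a variation of $b$, and $c_t=\gamma(t)\circ\Phi_t$. By Lemma 2.1 the variation of $T[b]$ is the Hamiltonian vector field of $K\circ T[b]^{-1}$, where
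\begin{equation}
K=\frac14\int_0^1\{c_t,k_t\}_0\,dt=-\frac14\dv\int_0^1c_tW_t\,dt.
\end{equation}
Given any $K$ of mean zero, we can solve (5.1) for $\gamma$. Solve $\dv\grad g=K$ with the Green operator, and put
\begin{equation}
Z=-4A_b^{-1}\grad g,\qquad c_t=t(1-t)(W_t,Z),\qquad\gamma(t)=c_t\circ\Phi_t^{-1}.
\end{equation}
This $\gamma\in\cL$ is a smooth tame function of $(b,K)$.

Next we pass to a chart. Weinstein's neighborhood theorem represents the graph of a symplectomorphism $\varphi$ close to $\id$ as a closed 1--form $\alpha_\varphi$ on $X$. Along a Hamiltonian isotopy $\varphi_s$ in the chart, generated by $H_s$, the Hamilton--Jacobi equation reads $\partial_s\alpha_{\varphi_s}=\pm d(H_s\circ\chi_{\varphi_s})$. Here the diffeomorphism $\chi_\varphi$ sends $x$ to the second component of the point of the graph that lies over $x$. Joining $b$ to $b^0$ by a segment, we see that $\alpha_{T[b]}=dS(b)$ with a function $S(b)$ of mean zero. The map $S$ is smooth tame, $S(b^0)=0$, and
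$$
DS(b)\gamma=\pm K\circ T[b]^{-1}\circ\chi_{T[b]}+\text{const}.
$$
Thus (5.2) provides a smooth tame family of right inverses of $DS$. Therefore $S$ maps each neighborhood of $b^0$ onto a neighborhood of $0$ in the space of functions of mean zero.

Cutting a Hamiltonian isotopy into short pieces, we can write any element of $G$ as a product of maps $\varphi$ with $\alpha_\varphi$ exact and as small as we please. Each factor is the holonomy of a loop near $b^0$. Concatenating these loops and reparametrizing completes the proof.
\end{proof}

\section{Small cells}

By Theorem 1.3, a conjugate in $G$ of the holonomy of a lasso is the holonomy of a lasso around the same triangle. So $\nu$ and $\nu_2$ are invariant under conjugation. They are also symmetric and subadditive, though for now possibly infinite.

Recall the following device from \cite{EP,BIP}. Suppose $\tau\in G$ displaces an open set $W$, that is, $\tau(W)\cap W=\emptyset$, and $\alpha,\beta\in G$ are supported in $W$. Then $[\alpha,\beta]=[[\alpha,\tau],\beta]$, whence
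\begin{equation}
\nu([\alpha,\beta])\le4\nu(\tau),\qquad\nu_2([\alpha,\beta])\le4\nu_2(\tau).
\end{equation}
We write $\varphi^F_t$ for the flow of a time dependent Hamiltonian $F$, and $\varphi^F=\varphi^F_1$. With $(E\circ\varphi^F)_t=E_t\circ\varphi^F_t$, we have the familiar formula
\begin{equation}
\varphi^{F+E}=\varphi^F\varphi^{E\circ\varphi^F}.
\end{equation}
A Hamiltonian has mean zero if $\int F_t=0$ for each $t$. Its $C^k$ norm will refer to derivatives in the space variables, uniformly in $t$.

The first two lemmas concern $\bR^{2n}=\bC^n$ with its standard form. Write $W_0=(-4,4)^{2n}$. The first lemma is a weak form of Edtmair's smooth perfectness \cite{E}, and can be had by a category argument.

\begin{lem}
There are $k,m\in\mathbb N$ and $\var_0>0$ with the following property. If $F$ is supported in $[-3,3]^{2n}$, has mean zero, and $|F|_{C^k}\le\var_0$, then $\varphi^F$ is a product of $m$ commutators in the compactly supported group $\Ham_c(W_0)$.
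\end{lem}

\begin{proof}
For a closed cube $Q$, the symplectomorphisms that are the identity off $Q$ form a Polish group in the $C^\infty$ topology. Generating functions show that this group is locally connected by smooth paths. So its identity component $\Gamma_Q$ is Polish, and consists of the time one maps of Hamiltonians supported in $Q$. The group $\Ham_c(W_0)$ is a countable union of such $\Gamma_Q$.

The Calabi homomorphism is continuous on $\Gamma_Q$. Let $\Gamma$ be its kernel for $Q=[-3,3]^{2n}$, again a Polish group. By Banyaga's theorem \cite{Ba}, the kernel of the Calabi homomorphism on $\Ham_c(W_0)$ is the commutator subgroup. Hence $\Gamma$ is the union of the sets $\Gamma^l$ of those of its elements that are products of $l$ commutators in $\Ham_c(W_0)$. These sets are analytic, so they have the Baire property, and one of them is not meager. By Pettis's theorem $(\Gamma^l)^{-1}\Gamma^l\subset\Gamma^{2l}$ is then a neighborhood of $\id$ in $\Gamma$; see \cite[Theorems 21.6 and 9.9]{Ke}. This neighborhood contains $\varphi^F$ if $k$ is large and $\var_0$ is small.
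\end{proof}

\begin{lem}
There are compactly supported K\"ahler potentials $f,g$ on $\bC^n$ such that the holonomy of the triangle $0,f,g$ displaces $W_0$.
\end{lem}

\begin{proof}
Start with any $f,g\in C_c^\infty(\bC^n)$ for which $\{f,g\}\neq0$. Lemma 2.1 remains valid for compactly supported potentials, and we apply it to $\Psi(s,t)=\lambda s\big((1-t)f+tg\big)$ with $\lambda$ small. It shows that the holonomy of the triangle $0,\lambda f,\lambda g$ is generated by $-\lambda^2s\{f,g\}/4+O(\lambda^3)$, the error measured in any $C^l$ norm. So this holonomy is not the identity, and it displaces some small cube. Translations, and the dilations $f(y)\mapsto\rho^2f(y/\rho)$, conjugate the holonomy. They allow us to turn the cube into $W_0$.
\end{proof}

Fix such $f,g$, and an integer $M\ge8$ so that their supports lie in $(-M/2,M/2)^{2n}$.

We return to $X$. In suitable holomorphic coordinates about a point, $\omega_0$ has a potential $\frac12|x|^2+h$ with $h=O(|x|^3)$. If $\chi$ is a cutoff function and $\delta$ is small, then $u=-\chi(x/\delta)h$ is in $\cH$, and $\omega_u$ is standard near $x=0$. Moving the base point from $0$ to $u$ identifies the Hamiltonian groups via $M(0,u)$, and preserves $\|\ \|$, $\nu$ and $\nu_2$. So from now on we assume that $\omega_0$ is standard on an open coordinate cube $O$.

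Fix concentric closed cubes $Q\Subset Q'\Subset O$. For small $r>0$ we work in the variable $y=x/r$, with the standard form in $y$. A Hamiltonian or potential $F(y)$ then corresponds to $r^2F(x/r)$ on $X$. Let $\Lambda$ be the box of lattice points $j\in\bZ^{2n}$ with $rj\in Q'$. Below, $C$ denotes various constants that are independent of $r$ and of the Hamiltonians.

Call $F$ cellular, with $N$ cells and size $\var$, if $F=\sum_{j\in J}F^j$. Here $J\subset\Lambda$ has at most $N$ elements, and each $F^j$ is supported in $j+[-2,2]^{2n}$, has mean zero, and satisfies $|F^j|_{C^{k+1}}\le\var$.

\begin{lem}
There is an $\var>0$ such that for small $r$, every cellular $F$ with $N$ cells and size $\var$ satisfies
\begin{equation}
\nu(\varphi^F)\le Cr^2,\qquad\nu_2(\varphi^F)\le Cr^2(Nr^{2n})^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
Split $J$ into its classes $J_1,J_2,\dots$ modulo $M\bZ^{2n}$. There are at most $M^{2n}$ of them. By (6.2), $\varphi^F$ is the product over $l$ of the time one maps of
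\begin{equation}
\sum_{j\in J_l}F^j\circ\psi^l,
\end{equation}
where $\psi^l$ is the flow of the sum of the $F^j$ in the preceding classes. If $\var$ is small, $\psi^l$ is close to $\id$ in $C^k$. Then each term of (6.4), translated by $-j$, satisfies the assumptions of Lemma 6.1. The cubes $j+W_0$, $j\in J_l$, are disjoint. So the time one map of (6.4) is a product of $m$ commutators of Hamiltonian diffeomorphisms supported in their union $W$.

Consider the triangle in $\cH$ with vertices
\begin{equation}
0,\qquad r^2\sum_{j\in J_l}f(x/r-j),\qquad r^2\sum_{j\in J_l}g(x/r-j).
\end{equation}
The cubes $j+(-M/2,M/2)^{2n}$, $j\in J_l$, are disjoint, and on each of them its holonomy is a translate of the map in Lemma 6.2. So it displaces $W$. The diameter of the triangle is at most $Cr^2$. Along its sides the volume forms are at most $C\omega_0^n$, and the velocities vanish off a set of volume at most $CNr^{2n}$. Hence its Mabuchi perimeter is at most $Cr^2(Nr^{2n})^{1/2}$. Now (6.3) follows from (6.1).
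\end{proof}

The holonomy of (6.5) displaces a cube of side $8r$. By the energy--capacity inequality \cite{LM} its Hofer norm is at least a constant times $r^2$. This shows that Theorem 1.1(a) is of the right order.

It remains to remove the condition that the mean be zero in each cell.

\begin{lem}
There is an $\var_1>0$ with the following property. Let $r$ be small, and let $F$ have mean zero, be supported in $Q/r$, and satisfy $|F|_{C^{k+1}}\le\var_1$. Then (6.3) holds, with $N$ the number of $j\in\bZ^{2n}$ such that $j+[-1,1]^{2n}$ meets $\bigcup_t\supp F_t$.
\end{lem}

\begin{proof}
Let $J\subset\Lambda$ be the set of these $j$. Take a partition of unity $\chi_j(y)=\chi(y-j)$ with $\supp\chi\subset[-1,1]^{2n}$. Take also $b_j(y)=b(y-j)$, where $b$ is supported in the ball $|y|<1/10$ and $\int b=1$. Put
$$
c_j(t)=\int\chi_jF_t,\qquad B=\sum_{j\in J}c_jb_j.
$$
Then $|c_j|\le C\var_1$ and $\sum c_j=0$. By (6.2), $\varphi^F=\varphi^B\varphi^E$ with
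$$
E=\sum_{j\in J}(\chi_jF-c_jb_j)\circ\varphi^B.
$$
The flow of $B$ moves points by less than $1/5$, and is bounded in $C^{k+1}$. So $E$ is cellular, with $N$ cells and size $C\var_1$. We will show that $\varphi^B$ is conjugate to the time one map of another such Hamiltonian. Then Lemma 6.3 completes the proof.

As the $b_j$ have disjoint supports, $\varphi^B$ is generated by $\sum\bar c_jb_j$, where $\bar c_j=\int_0^1c_j\,dt$. Since $\sum\bar c_j=0$, we can list $J$ as $j_1,\dots,j_N$ so that the partial sums $S_i=\bar c_{j_1}+\dots+\bar c_{j_i}$ satisfy $|S_i|\le\max|\bar c_j|$. To do so, always choose the next term with sign opposite to that of the current sum. Next, the box $\Lambda$ can be traversed by a lattice path without repetitions. Let $l_1,\dots,l_N$ be its first $N$ points.

Every permutation of the balls $|y-j|\le1/10$, $j\in\Lambda$, is realized by an element of $G$ that acts on each ball as a translation. It is enough to check this for the transposition of two neighbors. Move their centers by a half turn about their midpoint, in a coordinate plane, and carry the balls along by translations. The moving balls avoid each other and all the other balls, so cutting off linear Hamiltonians gives what we need.

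Conjugate $\varphi^B$ by such a map that takes the ball about $j_i$ to the ball about $l_i$, for each $i$. The result is generated by
$$
\sum_{i=1}^N\bar c_{j_i}b_{l_i}=\sum_{i=1}^{N-1}S_i\,(b_{l_i}-b_{l_{i+1}}).
$$
As $l_i$ and $l_{i+1}$ are neighbors, this Hamiltonian is cellular, with $N$ cells and size $C\var_1$.
\end{proof}

\section{The proof of Theorem 1.4}

We keep the notation of Section 6, but return to the variable $x$.

\begin{lem}
Let $H$ be a smooth Hamiltonian of mean zero, supported in $[0,1]\times Q$. Then
$$
\nu(\varphi^H)\le C\int_0^1|H_t|_\infty\,dt.
$$
If all time slices of $\supp H$ have volume less than $\sigma$, then $\nu_2(\varphi^H)\le C\sqrt\sigma\,\max|H|$.
\end{lem}

\begin{proof}
Fix $\delta>0$, and divide $[0,1]$ into intervals $I=[t_0,t_0+\tau]$ of equal length. For each $I$ set
$$
\mu=\delta+\max_{t\in I}|H_t|_\infty,\qquad r^2=\tau\mu/\var_1.
$$
In the variable $y=x/r$, the flow of $H$ over $I$ is the time one map of
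$$
F_s(y)=\tau r^{-2}H_{t_0+\tau s}(ry).
$$
We have $|F|\le\var_1$. The derivatives of $F$ of order $l\ge1$ are bounded by $\var_1r^l|H|_{C^l}/\delta$, which tends to $0$ with $\tau$. So for small $\tau$ Lemma 6.4 applies on every $I$, and $\nu(\varphi^H)\le C\sum_I\tau\mu$. Letting $\tau\to0$, then $\delta\to0$, gives the first estimate.

For the second, note that the $N$ cells of Lemma 6.4 lie within distance $Cr$ of $\bigcup_{t\in I}\supp H_t$. Since $\supp H$ is compact, $Nr^{2n}\le C\sigma$ for all $I$ once $\tau$ is small. Hence $\nu_2(\varphi^H)\le C\sqrt\sigma\sum_I\tau\mu$, and we conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem 1.4]
The inequality $\|\varphi\|\le8\nu(\varphi)$ follows from Theorem 1.1(a), since Hofer's norm is subadditive and invariant under conjugation.

For the upper bound, use the transitivity of $G$ to cover $X$ by open sets $U_1,\dots,U_l$, each of which is mapped into $Q$ by an element of $G$. As $X$ is connected, we can number them so that each $U_i$ with $i>1$ meets an earlier one. Let $\varphi$ be generated by $H$, normalized to have mean zero, so that $|H_t|_\infty\le\osc H_t$. Split $H$ by a partition of unity. Then, starting from $i=l$, move the mean of each piece to an earlier piece by means of a fixed bump function in the overlap. This gives
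$$
H=H^1+\dots+H^l,\qquad|H^i_t|_\infty\le C|H_t|_\infty,
$$
where each $H^i$ has mean zero and is supported in a fixed compact subset of $U_i$.

By (6.2), the flow of $H$ over a short time interval is the product of the flows of $H^i\circ\psi^i$. Here $\psi^i$ is the flow of $H^1+\dots+H^{i-1}$, started at the beginning of the interval. If the interval is short enough, $H^i\circ\psi^i$ is supported in $U_i$. It has mean zero, and the same uniform norm as $H^i$. We conjugate its flow into $Q$, apply Lemma 7.1, and sum over $i$ and over the intervals. The outcome is $\nu(\varphi)\le C\int_0^1\osc H_t\,dt$. Taking the infimum over $H$ gives $\nu(\varphi)\le C\|\varphi\|$.

For $\nu_2$ we argue as Eliashberg and Polterovich do for $L^p$ norms \cite{EP}. Take a small ball $B\subset Q$, and move it off itself inside $Q$ by the flow of a linear Hamiltonian. Cut off this Hamiltonian outside a thin neighborhood of the moving sphere $\partial B$. The sphere moves as before, so the time one map still displaces $B$. To make the mean zero, subtract a translate of the Hamiltonian supported in another part of $Q$. The resulting Hamiltonians are uniformly bounded, and the slices of their supports have arbitrarily small volume. By Lemma 7.1, $B$ is displaced by maps with arbitrarily small $\nu_2$.

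By (6.1), $\nu_2$ then vanishes on all commutators of Hamiltonian diffeomorphisms supported in $B$. So $\{\nu_2=0\}$ is a nontrivial normal subgroup of $G$. Since $G$ is simple \cite{Ba}, $\nu_2$ vanishes identically.
\end{proof}

\end{document}
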